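\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\define}[1]{\textbf{#1}}

\title[Effective zero-dimensional extensions]{A direct construction of effective zero-dimensional extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

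\begin{abstract}
Barbieri, Carrasco-Vargas and Rojas proved that each effective dynamical system of a finitely generated, recursively presented group lifts to a computable action on an effectively closed set of binary sequences. We give a self-contained proof in about one page. The extension is written down explicitly, and a single compactness argument shows both that it is effectively closed and that the factor map is computable. We also show by an example that the group must be assumed recursively presented.
\end{abstract}

\maketitle

\section{Introduction}

Recording the regions visited by an orbit is a classical way to replace a dynamical system by a symbolic one. With countably many regions, it shows that every action of a countable group on a compact metrizable space has a zero-dimensional extension, see~\cite{Anderson,GH}. The computability of such an extension matters because of the simulation theorem of Hochman~\cite{Hochman} and its successors, such as~\cite{BSS}. These theorems produce subshifts of finite type (SFTs) from computable actions on effectively closed subsets of the Cantor space.

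To reach spaces of positive dimension, Barbieri, Carrasco-Vargas and Rojas~\cite{BCR} introduced effective dynamical systems (EDS), the actions which up to topological conjugacy are computable on a recursively compact set. Their main result is the following.

\begin{maintheorem}[{\cite[Theorem A]{BCR}}]\label{thm:main}
Every effective dynamical system $\Gamma\acts X$ of a finitely generated and recursively presented group $\Gamma$ is a topological factor of a computable action $\Gamma\acts\widetilde X$ on an effectively closed set $\widetilde X\subset\{0,1\}^{\NN}$.
\end{maintheorem}

The only earlier proof we know is that of~\cite{BCR}, see also~\cite[Chapter 4]{CV}. It computes a sequence of nested finite covers, attaches an effective subshift to each of them, and forms an inverse limit. Effective versions of Tychonoff's theorem and of the inverse limit construction show that the result is recursively compact. An effective embedding theorem for zero-dimensional sets then moves it into $\{0,1\}^{\NN}$. This leads to the question we address.

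\begin{question}
Can the extension be defined directly inside the Cantor space?
\end{question}

It can, and none of the tools above is then needed. We list all pairs of balls $(B_n^0,B_n^1)$ whose centers and radii show them to be disjoint. A code of a point $x$ has one bit for each $g\in\Gamma$ and each $n$. The bit must be $0$ if $gx\in B_n^0$, must be $1$ if $gx\in B_n^1$, and is free otherwise. The extension is the set of all codes, with the shift action. Each bit rules out an open set of points, so a configuration codes no point exactly when finitely many of its bits rule out all of $X$. This is the kind of event that recursive compactness detects.

The ingredients have precedents. Coding points through pairs of disjoint open sets is the idea of Tsuiki's dyadic subbases~\cite{Tsuiki}, whose computable version was studied by Pauly and Tsuiki~\cite{PT}. There a third symbol $\bot$ occupies the positions that we leave free. Shifts on $\{0,1\}^{\Gamma\times\NN}$ are a standard model for zero-dimensional EDS, see~\cite[Section 2.3]{BP}. From~\cite{BCR} we keep two ideas: detecting impossible patterns by recursive compactness, and imposing the relations of $\Gamma$ by enumerating its word problem. Our contribution is to apply these ideas to all pairs of balls at once. The balls need not form covers or be nested, and we do not have to construct a computable map from a zero-dimensional space onto $X$ beforehand.

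\subsection{Paper organization}
Section~\ref{sec:prelim} contains the definitions and one elementary lemma. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, which ends with its application to SFTs. Section~\ref{sec:example} is not needed for the proof. It shows that the theorem fails for some groups which are not recursively presented.

\section{Preliminaries}\label{sec:prelim}

Our definitions are those of~\cite{BCR}. A property of finite objects is \define{semi-decidable} if some algorithm halts exactly on the objects that have it. Equivalently, some algorithm enumerates these objects.

\subsection{Groups and their actions}
Let $\Gamma$ be a group with a finite symmetric generating set $S$. We write $S^*$ for the set of words on $S$, $\epsilon$ for the empty word, and $\underline w$ for the element of $\Gamma$ represented by $w\in S^*$. The group is \define{recursively presented} if the equality $\underline w=1_\Gamma$ is semi-decidable, or equivalently if $\underline u=\underline v$ is. Actions are by homeomorphisms, and we abbreviate $\underline w x$ to $wx$. A \define{topological factor map} is a continuous equivariant surjection, and a \define{topological conjugacy} is an equivariant homeomorphism.

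\subsection{Computable analysis}
A \define{computable metric space} is a metric space $(M,d)$ with a dense sequence $(c_i)_{i\in\NN}$ such that $d(c_i,c_j)$ can be computed from $i,j$ to any prescribed precision. A \define{basic ball} is an open ball $B(c_i,r)$ with $r>0$ rational. It is given to algorithms as the pair $(i,r)$.

A set is \define{effectively open} if it is the union of a family of basic balls enumerated by an algorithm, and \define{effectively closed} if its complement is effectively open. A compact set $X\subset M$ is \define{recursively compact} if it is semi-decidable whether a finite family of basic balls covers $X$. A map $f$ from $X\subset M$ to a computable metric space is \define{computable} if, given a basic ball $B$ of the target, one can enumerate basic balls of $M$ whose union meets $X$ in $f^{-1}(B)$. Such a map is continuous.

In the Cantor space $\{0,1\}^{\NN}$ the basic balls are the cylinders $[u]$ of binary words $u$. One can decide whether finitely many cylinders cover the space, so its effectively closed subsets are recursively compact. We identify $\{0,1\}^{\NN}$ with $\{0,1\}^{S^*\times\NN}$ through a computable bijection $\NN\to S^*\times\NN$. A \define{pattern} is a map $p$ from a finite subset of $S^*\times\NN$ to $\{0,1\}$, and $[p]$ is the set of configurations extending it. This set is a finite union of cylinders that can be computed from $p$, so we may enumerate patterns in place of basic balls.

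\subsection{Effective dynamical systems}

\begin{definition}
An action of $\Gamma$ on a recursively compact subset $X$ of a computable metric space is \define{computable} if $x\mapsto sx$ is computable for each $s\in S$. An \define{effective dynamical system} is an action topologically conjugate to a computable one.
\end{definition}

Given a computable action $\Gamma\acts X$, a word $w\in S^*$ and a basic ball $B$, consider the open subset of $X$
\[O(w,B)=\{x\in X: wx\in B\}.\]

\begin{lemma}\label{lem:cover}
Given words $w_1,\dots,w_k$ and basic balls $B_1,\dots,B_k$, it is semi-decidable whether the sets $O(w_i,B_i)$ cover $X$.
\end{lemma}

\begin{proof}
We have $O(\epsilon,B)=B\cap X$. For $s\in S$ we have $O(sw,B)=\bigcup_{B'}O(w,B')$, where $B'$ ranges over the balls enumerated on input $B$ by the algorithm for $x\mapsto sx$. By recursion on $w$, we can thus enumerate from $(w,B)$ basic balls whose union meets $X$ in $O(w,B)$. By compactness, the sets $O(w_i,B_i)$ cover $X$ if and only if finitely many of the balls enumerated for them do. We test all these finite families in parallel, using recursive compactness.
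\end{proof}

\section{EDS as factors of their spaces of codes}\label{sec:proof}

The conclusion of Theorem~\ref{thm:main} is invariant under topological conjugacy, and it is trivial if $X$ has at most one point. We therefore fix a computable action $\Gamma\acts X$ on a recursively compact set with at least two points.

\subsection{Codes of a point}
Say that two basic balls $B(c,r)$ and $B(c',r')$ are \define{apart} if $d(c,c')>r+r'$. Such balls are disjoint. Any two distinct points $x,y$ lie in balls that are apart: take basic balls containing them with radii less than $d(x,y)/4$. Being apart is semi-decidable, so there is a computable enumeration $(B_n^0,B_n^1)_{n\in\NN}$ of all pairs of basic balls that are apart.

\begin{definition}
A configuration $z\in\{0,1\}^{S^*\times\NN}$ is \define{consistent} if $z(u,n)=z(v,n)$ for all $n$ whenever $\underline u=\underline v$. It is a \define{code} of $x\in X$ if it is consistent and
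\begin{equation}\label{eq:code}
wx\in B_n^b\ \Longrightarrow\ z(w,n)=b\qquad\text{for all } w\in S^*,\ n\in\NN,\ b\in\{0,1\}.
\end{equation}
We let $\widetilde X$ be the set of all codes of points of $X$.
\end{definition}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The map.} Every $x\in X$ has a code: put $z(w,n)=1$ if $wx\in B_n^1$, and $z(w,n)=0$ otherwise. Distinct points $x,y$ have no common code. Indeed, $x\in B_n^0$ and $y\in B_n^1$ for some $n$, and then their codes differ at $(\epsilon,n)$. Sending a code to its point therefore defines a surjection $\pi\colon\widetilde X\to X$.

\smallskip
\emph{The action.} For $z$ consistent and $g=\underline u\in\Gamma$, set
\[(gz)(w,n)=z(wu,n).\]
By consistency, $gz$ does not depend on the choice of $u$ and is again consistent. If $h=\underline v$, then $(g(hz))(w,n)=z(wuv,n)=((gh)z)(w,n)$, so this is a left action. If $z$ is a code of $x$, then \eqref{eq:code} applied to the words $wu$ shows that $gz$ is a code of $gx$. Hence $\widetilde X$ is invariant and $\pi$ is equivariant. Each $s\in S$ acts computably, because the bit of $sz$ at $(w,n)$ is the bit of $z$ at $(ws,n)$.

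\smallskip
\emph{Effective closedness and continuity.} The points ruled out by a pattern $p$ with domain $F$ form the open subset of $X$
\[E_p=\bigcup_{(w,n)\in F}O\bigl(w,B_n^{1-p(w,n)}\bigr).\]
Let $V$ be a basic ball or the empty set, and let $U_V$ be the union of the sets $[p]$ over all patterns $p$ with $X\subset V\cup E_p$. This inclusion is semi-decidable from $(V,p)$ by Lemma~\ref{lem:cover}, since $V\cap X=O(\epsilon,V)$ when $V$ is a ball. So $U_V$ is effectively open, uniformly in $V$.

Let $z$ be consistent. By \eqref{eq:code}, the points of $X$ that $z$ does not code are those lying in $E_p$ for some finite restriction $p$ of $z$. These open sets increase with $p$, and $X\setminus V$ is compact. Therefore
\begin{equation}\label{eq:key}
z\text{ codes no point of }X\setminus V\quad\Longleftrightarrow\quad z\in U_V.
\end{equation}

Take $V=\varnothing$ in \eqref{eq:key}. The complement of $\widetilde X$ is then seen to be the union of $U_\varnothing$ and the set of inconsistent configurations. The latter is the union of the sets $\{z: z(u,n)\neq z(v,n)\}$ with $n\in\NN$ and $\underline u=\underline v$, which is effectively open because $\Gamma$ is recursively presented. Thus $\widetilde X$ is effectively closed.

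Now take $V$ to be a basic ball. Then \eqref{eq:key} gives $\pi^{-1}(V)=\widetilde X\cap U_V$. Thus $\pi$ is computable, hence continuous, and it is a topological factor map.
\end{proof}

\subsection{Simulation by subshifts of finite type}
We recall how the application to SFTs is deduced in~\cite{BCR}. Let $\psi\colon\Gamma\to H$ be an epimorphism of finitely generated groups, so that every action of $H$ induces one of $\Gamma$. One says that $\Gamma$ \define{simulates} $H$ if every computable action of $H$ on an effectively closed subset of $\{0,1\}^{\NN}$ induces a topological factor of a $\Gamma$-SFT.

\begin{corollary}[{\cite[Theorem B]{BCR}}]
For $H$ recursively presented, $\Gamma$ simulates $H$ exactly when every EDS of $H$ induces a topological factor of a $\Gamma$-SFT.
\end{corollary}

\begin{proof}
Suppose that $\Gamma$ simulates $H$, and let $H\acts X$ be an EDS. Some $\Gamma$-SFT factors onto the extension $\widetilde X$ given by Theorem~\ref{thm:main}, and hence onto $X$. The converse holds because computable actions on effectively closed subsets of $\{0,1\}^{\NN}$ are EDS.
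\end{proof}

\section{Groups which are not recursively presented}\label{sec:example}

We used the recursive presentation only to enumerate the inconsistent configurations. The hypothesis nevertheless cannot be removed.

\begin{proposition}
There is an EDS of a group with three generators which is not a topological factor of any computable action on an effectively closed subset of $\{0,1\}^{\NN}$.
\end{proposition}

\begin{proof}
Let $X=(\RR/\ZZ)^{\ZZ}$ with the metric $d(x,y)=\max_k2^{-|k|}\|x_k-y_k\|$, where $\|\cdot\|$ is the distance to $0$ in $\RR/\ZZ$. The finitely supported points with rational coordinates make $X$ a computable metric space, and from $m$ we can compute a finite $2^{-m}$-dense set $Q_m$ of such points. Finitely many basic balls $B(c_i,r_i)$ cover $X$ if and only if the $1$-Lipschitz function $\max_i(r_i-d(\cdot,c_i))$ has a positive minimum. This happens if and only if, for some $m$, the function exceeds $2^{-m}$ on $Q_m$. Hence $X$ is recursively compact.

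Define $\alpha\in X$ by $\alpha_n=2^{-\tau-2}$ if $n\geq0$ and the $n$-th Turing machine halts on the empty input after exactly $\tau$ steps, and by $\alpha_n=0$ otherwise. Running the machine for $m$ steps gives $\alpha_n$ within $2^{-m}$. Let $\Gamma$ be the group of homeomorphisms of $X$ generated by the shift $(tx)_k=x_{k+1}$, the translation $ax=x+\alpha$, and the map $b$ which changes the sign of coordinate $0$. These maps and their inverses are $2$-Lipschitz, and their values on the dense sequence can be computed to any precision. So the action $\Gamma\acts X$ is computable.

For $n\in\NN$, the element $a_n=t^nat^{-n}$ is the translation by $t^n\alpha$. Hence $g_n=a_nba_n^{-1}b$ is the translation by $t^n\alpha-bt^n\alpha$, which adds $2\alpha_n$ to coordinate $0$ and fixes the other coordinates. If machine $n$ never halts, then $g_n=1_\Gamma$. If it halts after $\tau$ steps, then $g_n^{2^\tau}$ is the map $h$ which adds $1/2$ to coordinate $0$. In particular $h\in\Gamma$.

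Suppose that a computable action on an effectively closed set $Z\subset\{0,1\}^{\NN}$ factors onto $\Gamma\acts X$. As $h$ acts nontrivially on $X$, it moves some $z\in Z$. Choose a cylinder $[u]$ which contains $z$ but not $hz$, and put $C=Z\cap[u]$. If machine $n$ never halts, then $g_nC\subset C$. If it halts, then $g_nC\not\subset C$, because $h$ is a positive power of $g_n$ and $hC\not\subset C$.

Regard $g_n$ as the word that defines it. The inclusion $g_nC\subset C$ says that $Z$ is covered by $O(g_n,[u])$ and the sets $O(\epsilon,[u'])$, where $u'\neq u$ has the same length as $u$. By Lemma~\ref{lem:cover} applied to $\Gamma\acts Z$, this is semi-decidable from $n$. We could therefore semi-decide that a Turing machine never halts, which is impossible.
\end{proof}

\end{document}
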